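\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\dEC}{\widetilde{\mathsf{EC}}_\kappa}
\newcommand{\dVC}{\widetilde{\mathsf{VC}}_\kappa}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\tkappa}{\widetilde{\kappa}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Cover Time of Deterministic Random Walks\\ with Arbitrary Rotor Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A deterministic random walk leaves each vertex according to a periodic rotor
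sequence. If every neighbor occurs once per period, the worst-case cover time of
a graph with $m$ edges and diameter $D$ is $\Theta(mD)$. Friedrich and Sauerwald
gave upper bounds for sequences that are up to $\kappa$ times longer. We show
that for every $n$-vertex graph and every $\kappa\geq(\log n)^{1+o(1)}$ the
worst-case edge cover time is $\Theta(\kappa mL)$, where $L$ is the largest
$\ell_1$-norm of a unit electrical flow. We also determine the vertex cover
time, which can be polynomially smaller, and both cover times of weighted
graphs. For small $\kappa$ no comparable formula exists unless
$\mathrm{P}=\mathrm{NP}$. The optimal constant in the bound $\Oh(mD)$ has order
$\lcm(1,\dots,\kappa)$, and for fixed $\kappa$ no polynomial-time estimate has
a better worst-case ratio than this bound, up to an absolute constant.
\end{abstract}

\section{Introduction}

We study how long the rotor router model can take to explore a graph. Each
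vertex holds a cyclic list of neighbors, its rotor sequence, and a walker
standing there is always sent to the next entry of the list. The frequencies of
the entries are the transition probabilities of a random walk, but their order
is arbitrary and a neighbor may occur several times. Our aim is to find the
worst-case time to cover all vertices or all edges of any given graph, when the
list at each vertex is at most $\kappa$ times as long as its degree.

\subsection{Deterministic random walks}

The model was introduced by Priezzhev, Dhar, Dhar and Krishnamurthy~\cite{PDDK}.
Cooper and Spencer~\cite{CS} proved that on grids it follows the expectation of
a random walk with bounded error. Holroyd and Propp~\cite{HP} considered general
rotor sequences and showed that visit frequencies converge to the stationary
distribution at a rate controlled by differences of hitting times. Later work
treats several walkers~\cite{DKPU} and the range on infinite
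graphs~\cite{FLP,BRP}.

\subsection{Cover time of random and deterministic walks}

Let $G$ have $n$ vertices, $m$ edges, diameter $D$, and degrees between $\delta$
and $\Delta$. A random walk covers $G$ in expected time
$\Oh(mn/\delta)$~\cite{KLNS}. Its commute time between two vertices is $2m$
times the squared $\ell_2$-norm of the unit electrical flow between
them~\cite{CRRST}. Ding, Lee and Peres~\cite{DLP} determined its cover time on
every graph up to a constant factor, by a quantity computable in polynomial time.

For deterministic walks such an answer is known when $\kappa=1$. It is
$\Theta(mD)$, by the upper bound of Yanovski, Wagner and Bruckstein~\cite{YWB}
and the lower bound of Bampas et al.~\cite{Bampas}. The upper bound extends to
Eulerian digraphs; see Florescu, Levine and Peres~\cite{FLP}. For arbitrary
$\kappa$, Friedrich and Sauerwald~\cite{FS} derived from~\cite{HP} three upper
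bounds, in terms of local divergence, expansion and flows. For example, they
bound the edge cover time by
\begin{equation}\label{eq:FS}
 \Oh\Bigl(\kappa\,n\,\frac{\Delta^2}{\delta}\,\frac{\log n}{1-\lambda}\Bigr),
\end{equation}
where $\lambda$ is the second largest absolute value of an eigenvalue of the
transition matrix. They match their bounds on several graph classes for
$\kappa=\Oh(1)$. Shiraga~\cite{Shiraga} bounds the cover time by the mixing time
for particular low-discrepancy sequences. We know of no earlier result that
gives the order of the cover time of a general graph for unbounded $\kappa$.

\subsection{Cover time for arbitrary rotor sequences (our results)}

The natural guess $\Theta(\kappa mD)$ is correct if every neighbor occurs
exactly $\kappa$ times in every list. It is false when the multiplicity may vary
from vertex to vertex. Let $L$ be the largest $\ell_1$-norm of a unit electrical
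flow between two vertices, and let
$M_\kappa:=\lcm(1,\dots,\kappa)=e^{(1+o(1))\kappa}$.
Table~\ref{tab:regimes} lists the three regimes that we find.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Length parameter} & \textbf{Worst-case edge cover time} & \textbf{Reference}\\
\hline\hline
$\kappa=\Oh(1)$ & $\Theta(mD)$ for every graph
 & \cite{YWB,Bampas}, Thm.~\ref{thm:lcm} and~\ref{thm:diam}\\
$\omega(1)\leq\kappa\leq\frac1{10}\log n$ & NP-hard within every constant factor
 & Thm.~\ref{thm:hard}\\
$\kappa\geq(\log n)^{1+o(1)}$ & $\Theta(\kappa mL)$ for every graph
 & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Edge cover time of unweighted graphs when the rotor sequence of each
vertex $u$ has length at most $\kappa\deg(u)$.}
\label{tab:regimes}
\end{table}

Our main result, Theorem~\ref{thm:main}, is that the edge cover time is
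$\Theta(\kappa mL)$, with absolute constants, as soon as
$\kappa\geq\log n\cdot e^{C(\log\log n)^{2/3}}$. It follows from
Theorem~\ref{thm:lp}, which expresses the vertex and edge cover time of every
weighted graph, up to absolute constants, by linear programs. The two cover
times have the same order in all examples of~\cite{FS}, but they can differ by a
factor $\Omega(n^{1/4})$ (Theorem~\ref{thm:sep}). The upper bound
$\Oh(\kappa mL)$ holds for all $\kappa$. It improves~\eqref{eq:FS} to
$\Oh(\kappa m\log n/\sqrt{1-\lambda})$ and also gives $\Oh(\kappa mn/\delta)$
(Theorem~\ref{thm:L}).

For small $\kappa$, the best constant in a bound of the form $\Oh(mD)$ is
$\Theta(M_\kappa)$ (Theorems~\ref{thm:lcm} and~\ref{thm:lcmtight}). So $m$ and
$D$ determine the cover times within a factor $\Oh(M_\kappa/\kappa)$.
Theorem~\ref{thm:hard} shows that improving this factor by more than an absolute
constant is NP-hard. Hence the main result cannot be extended to all $\kappa$ by
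any efficiently computable formula, unless $\mathrm P=\mathrm{NP}$. We do not
settle the range between $\frac1{10}\log n$ and $(\log n)^{1+o(1)}$.

The upper bounds of Section~\ref{sec:upper} adapt known arguments, which are
credited there. The main new work is in Sections~\ref{sec:lower}
and~\ref{sec:hard}.

\section{Models and Preliminaries}

\subsection{Random Walks}

Throughout, $G=(V,E)$ is a connected simple graph with $n\geq3$ vertices and
positive integer edge weights $c(u,w)=c(w,u)\leq c_{\max}$. It is
\emph{unweighted} if all weights are $1$. Put $c(u):=\sum_wc(u,w)$ and
$W:=\sum_uc(u)$. The random walk has transition probabilities
$\bP_{u,w}=c(u,w)/c(u)$ and stationary distribution $\pi_u=c(u)/W$. We write
$\pi_{\min}:=\min_u\pi_u$, and $\lambda_2\leq\lambda$ for the second largest
eigenvalue of $\bP$.

Let $p_t:=e^{t(\bP-\mathbf I)}$, and let $\tmix$ be the least $t$ such that
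$\|p_t(x,\cdot)-p_t(y,\cdot)\|_1\leq1$ for all $x,y$. It is
standard~\cite[Ch.~4 and~20]{LP} that this norm is at most $2^{1-j}$ at time
$j\,\tmix$, and that $\tmix=\Oh(\log(1/\pi_{\min})/(1-\lambda_2))$.

\subsection{Deterministic Random Walks}

We use the model of~\cite{HP,FS}. Each vertex $u$ has a rotor sequence of some
length $\td(u)$, in which each neighbor $w$ occurs exactly
$a(u,w):=\td(u)\bP_{u,w}$ times. The successive exits of the walk from $u$ run
cyclically through this sequence, beginning at an arbitrary position. Let
$\tkappa:=\max_u\td(u)/\deg(u)$. In an unweighted graph, $\td(u)=q(u)\deg(u)$
for an integer $q(u)$, which we call the \emph{multiplicity} of $u$.

For a positive integer $\kappa$, let $\dVC(G)$ be the number of steps until all
vertices have been visited, maximized over all rotor sequences with
$\tkappa\leq\kappa$, all initial rotor positions and all starting vertices. Let
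$\dEC(G)$ be the corresponding maximum for traversing every edge in at least one
direction. For weighted graphs we assume that such sequences exist, as they do
if $\kappa\geq c_{\max}$. Note that the maximum includes the lengths $\td(u)$.
Thus $\dVC(G)$ and $\dEC(G)$ are the best possible upper bounds that depend,
like those of~\cite{FS}, only on the graph and on a bound for $\tkappa$.

\subsection{Graph-Theoretic Notation}

Every edge gives two directed \emph{arcs}. A real function $f$ on the arcs is a
\emph{circulation} if $\sum_wf(u,w)=\sum_wf(w,u)$ for all $u$. Its \emph{size}
is the sum of its values. The \emph{spread} of any function $f$ on the arcs is
\[
 \max_{u}\ \max_{w,w'\text{ adjacent to }u}
 \Bigl(\frac{f(u,w)}{\deg(u)\bP_{u,w}}-\frac{f(u,w')}{\deg(u)\bP_{u,w'}}\Bigr).
\]
This is a seminorm. In an unweighted graph the denominators are $1$.

Suppose that $f$ counts the arc traversals of a deterministic walk during some
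time interval, in which the rotor of $u$ makes $j(u)$ full turns. Then
\begin{equation}\label{eq:window}
 j(u)\,a(u,w)\leq f(u,w)\leq(j(u)+1)\,a(u,w)\qquad\text{for all arcs }(u,w).
\end{equation}
In particular, $f$ has spread at most $\tkappa$.

\begin{defi}
For $s\neq v$, let $\varphi$ be the potential of the unit electrical flow from
$s$ to $v$, that is,
$\sum_wc(u,w)(\varphi(u)-\varphi(w))=\mathbf 1_{u=s}-\mathbf 1_{u=v}$ for all $u$. Put
\[
 L(s,v):=\sum_{\{u,w\}\in E}c(u,w)\,|\varphi(u)-\varphi(w)|,
 \qquad L:=\max_{s\neq v}L(s,v).
\]
\end{defi}

An electrical flow is acyclic, so a unit electrical flow is a convex combination
of simple paths. Hence $D\leq L\leq n-1$.

\begin{defi}
For a proper subgraph $G'$ of $G$, let $\Lambda(G')$ be the largest size of a
nonnegative circulation on $G$ that has spread at most $1$ and vanishes outside
$G'$. Let $\Lambda_V$ be the maximum of $\Lambda(G')$ over the components $G'$
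of the graphs $G-v$, $v\in V$. Let $\Lambda_E$ be the maximum over the
components of the graphs $G-e$, $e\in E$.
\end{defi}

Each $\Lambda(G')$ is the value of a linear program of polynomial size, and is
finite by Lemma~\ref{lem:osc}. We write $[k]:=\{1,\dots,k\}$ and
$\log:=\log_2$. Implied constants are absolute.

\section{Upper Bounds on the Deterministic Cover Times}\label{sec:upper}

\subsection{Upper bound by electrical flows}

The following lemma is a form of the potential argument of Holroyd and
Propp~\cite{HP}. That argument was first connected with $\ell_2$-minimal flows
in~\cite{FS}.

\begin{lem}\label{lem:osc}
If $f$ is a circulation of spread at most $1$, then $\max f/c-\min f/c\leq L+1$.
On an unweighted graph there is such a circulation with $\max f-\min f\geq L-1$.
\end{lem}

\begin{proof}
Suppose that a circulation is written as $f(u,w)=c(u,w)(\tau(u)+b(u,w))$, and
let $\varphi$ be the potential for $s,v$. We have
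$\sum_{(u,w)}f(u,w)(\varphi(u)-\varphi(w))=0$, which says that
\begin{equation}\label{eq:identity}
 \tau(s)-\tau(v)=\sum_{(u,w)}b(u,w)\,c(u,w)\,(\varphi(w)-\varphi(u)).
\end{equation}
If the spread is at most $1$, we can take $0\leq b\leq1$, because
$\deg(u)\leq c(u)$. Then the right side is at most $L(s,v)$, and the first claim
follows.

For the second claim take $s,v$ with $L(s,v)=L$. Let $b(u,w)$ be $1$ if
$\varphi(w)>\varphi(u)$ and $0$ otherwise. The function $\tau(u)+b(u,w)$ is a
circulation if $\sum_w(\tau(u)-\tau(w))=\sum_w(b(w,u)-b(u,w))$ for all $u$. This
Laplace equation has a solution, since its right sides sum to zero.
By~\eqref{eq:identity}, $\tau(s)-\tau(v)=L$.
\end{proof}

\begin{thm}\label{thm:upper}
For all weighted graphs and all $\kappa$,
\[
 \dVC(G)\leq2\kappa\Lambda_V+1,\qquad
 \dEC(G)\leq2\kappa\Lambda_E+1\leq2\kappa W(L+1)+1 .
\]
\end{thm}

\begin{proof}
Stop the walk one step before it covers the last vertex $v$, or the last edge
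$e$. So far it has stayed in one component $G'$ of $G-v$, or of $G-e$. Add to
its traversal counts a simple path in $G'$ from the current vertex to the start.
The result is a circulation. The indicator of the path has spread at most
$\kappa$, because $\kappa\deg(u)\bP_{u,w}\geq a(u,w)\geq1$. So the circulation
has spread at most $2\kappa$ and size at most $2\kappa\Lambda(G')$. Finally, a
circulation of spread at most $1$ that vanishes on some arc satisfies
$f\leq(L+1)c$ by Lemma~\ref{lem:osc}.
\end{proof}

\subsection{Bounding $L$ by expansion and minimum degree}

In the study of oblivious routing, the $\ell_1$-norm of the unit electrical flow
between adjacent vertices has been bounded by the order of the mixing
time~\cite{LN}, and by $\Oh(\Phi^{-1}\log W)$ for conductance
$\Phi$~\cite{FKPS}. By Cheeger's inequality the next theorem recovers the
latter. Its first part uses the known technique of bounding gradients of the
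heat kernel by entropy increments; see~\cite{BDKY}, and~\cite{GNS} for an
application to electrical flows.

\begin{thm}\label{thm:L}
For all weighted graphs, $L\leq\sqrt{8\,\tmix\ln(1/\pi_{\min})}$. For unweighted
graphs also $L\leq8n/\delta+1$, and hence for all $\kappa$,
\[
 \dEC(G)=\Oh\Bigl(\kappa\,m\,\min\Bigl\{\sqrt{\tmix\log n},\
 \frac{\log n}{\sqrt{1-\lambda_2}},\ \frac n\delta\Bigr\}\Bigr).
\]
\end{thm}

\begin{proof}
Put $\|h\|_\nabla:=W^{-1}\sum_{\{u,w\}\in E}c(u,w)|h(u)-h(w)|$ and
$h_t^x(u):=p_t(x,u)/\pi_u$. By reversibility,
$\frac{d}{dt}h_t^x=(\bP-\mathbf I)h_t^x$. So
$W^{-1}\int_0^\infty(h_t^s-h_t^v)\,dt$ is a potential for $s,v$, and
$L(s,v)\leq\int_0^\infty\|h_t^s-h_t^v\|_\nabla\,dt$.

Fix $x$ and write $h=h_t^x$. The entropy $S(t):=\sum_u\pi_uh(u)\ln h(u)$ is
nonnegative, $S(0)=\ln(1/\pi_x)$, and for $t>0$,
\[
 -S'(t)=W^{-1}\sum_{\{u,w\}\in E}c(u,w)(h(u)-h(w))(\ln h(u)-\ln h(w)).
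\]
The inequality $(y-z)^2\leq\frac{y+z}2(y-z)(\ln y-\ln z)$ and Cauchy--Schwarz
give $\|h\|_\nabla^2\leq-S'(t)/2$. Therefore
$\int_0^{\tmix}\|h_t^x\|_\nabla\,dt\leq\sqrt{\tmix\ln(1/\pi_{\min})/2}$.
The function $h^s_{j\tmix+t}-h^v_{j\tmix+t}$ is a linear combination of the
$h_t^x$ with coefficients $p_{j\tmix}(s,x)-p_{j\tmix}(v,x)$, whose absolute
values sum to at most $2^{1-j}$. Summing over $j\geq0$ proves the first bound.

Now let $G$ be unweighted and let $I$ be the unit electrical flow from $s$ to
$v$. List the vertices by decreasing potential. The \emph{span} of an edge is
the difference of the positions of its ends. At most one unit flows out of each
initial segment of the list, and nothing flows in. Hence
$\sum_e|I(e)|\operatorname{span}(e)\leq n-1$.

Every vertex $u$ has $r\geq\delta/2$ neighbors on one side of it in the list.
Let $e_1,\dots,e_r$ be the edges to them, by increasing span. Then $|I(e_i)|$ is
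nondecreasing and $\operatorname{span}(e_i)\geq i$. Chebyshev's sum inequality
gives $\sum_i|I(e_i)|\operatorname{span}(e_i)\geq\frac\delta4\sum_i|I(e_i)|$.
The last sum is the inflow or the outflow of $u$, so it is at least the outflow
minus $\mathbf 1_{u=s}$. Summing over $u$ yields
$\frac\delta4(L(s,v)-1)\leq2(n-1)$. The bound on $\dEC(G)$ follows from
Theorem~\ref{thm:upper} and $1/\pi_{\min}\leq n^2$.
\end{proof}

\subsection{Upper bound by the diameter}

Here we apply the excursion argument of~\cite{YWB} and \cite[Sec.~2]{FLP} to a
common period of all rotors. We include the proof because
Section~\ref{sec:hard} relies on its details.

Let $G$ be unweighted, let $M$ be a common multiple of all multiplicities, and
let the walk start at $o$. Cut the walk into \emph{phases}, each of which ends
when $o$ has been entered $M\deg(o)$ times during it. A vertex is
\emph{saturated} in a phase if every arc into or out of it is traversed exactly
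$M$ times in that phase.

\begin{lem}\label{lem:phase}
In each phase, every arc is traversed at most $M$ times. Moreover, $o$ and all
vertices visited in earlier phases are saturated.
\end{lem}

\begin{proof}
Any $M\deg(u)$ consecutive exits from $u$ use each outgoing arc $M$ times.
Consider the first step at which some arc $(u,w)$ is used more than $M$ times in
the phase. Then $u$ is left more than $M\deg(u)$ times, so $u\neq o$. Thus $u$
has already been entered more than $M\deg(u)$ times, which contradicts the
choice of the step.

It follows that a vertex left $M\deg(u)$ times is saturated. This applies to
$o$. At the start of the phase, the most recent exits of the other visited
vertices form a tree directed to $o$. Let $(u,w)$ be an arc of this tree with
$w$ saturated, so that it is used $M$ times in the phase. By periodicity, its
$M$-th use is exit number $M\deg(u)$ from $u$. So $u$ is saturated, and the
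claim follows by induction along the tree.
\end{proof}

\begin{thm}\label{thm:lcm}
For all unweighted graphs, $\dEC(G)\leq2M_\kappa\,m\,(D+1)$. For a given walk,
$M_\kappa$ can be replaced by the least common multiple of its multiplicities.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:phase}, a phase has at most $2mM$ steps, and a vertex at
distance $i$ from $o$ is saturated in phase $i+1$.
\end{proof}

\section{Lower Bounds on the Deterministic Cover Times}\label{sec:lower}

We construct slow walks from circulations. Besides having small spread, the
traversal counts of a walk satisfy the arithmetic condition~\eqref{eq:window}.
We show that this condition can be met by choosing the lengths $\td(u)$, once
$\kappa$ is slightly more than logarithmic.

\subsection{From circulations to walks}

The next lemma is the last-exit tree argument for Euler tours~\cite{BEST}. A
similar description of the runs of a switching graph appears in~\cite{CLS}.

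\begin{lem}\label{lem:realize}
Let $f$ be a nonnegative integer circulation that satisfies~\eqref{eq:window}
for some lengths $\td(u)$, with all $a(u,w)$ integral, and some integers
$j(u)\geq0$. Call an arc \emph{free} if $f(u,w)>j(u)a(u,w)$. Suppose that a
vertex $o$ can be reached along free arcs from every $u$ with
$f(u):=\sum_wf(u,w)>0$. Then some deterministic walk with these lengths, started
at $o$, has an initial part whose traversal counts are exactly $f$.
\end{lem}

\begin{proof}
Assume $f\neq0$. Choose a tree of free arcs, directed to $o$, that spans the
vertices with $f(u)>0$. Begin the rotor sequence of $u$ with
$f(u,w)-j(u)a(u,w)$ copies of each neighbor $w$, ordered so that the parent of
$u$, if there is one, comes last. Append the remaining copies, and start the
rotor at the first entry. Then the first $f(u)$ exits from $u$ use each arc
$(u,w)$ exactly $f(u,w)$ times, and the last of them goes to the parent.

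Run the walk until it stands at a vertex $u$ that it has already left $f(u)$
times. No arc has been used more often than $f$ prescribes, so $u$ has been
entered at most $f(u)$ times. Hence $u=o$, and all arcs into $o$ are used up. If
all arcs into a vertex are used up, then each child $u$ of it has been left
$f(u)$ times, so all arcs into $u$ are used up as well. Induction along the tree
finishes the proof.
\end{proof}

In an unweighted graph, \eqref{eq:window} says that the values $f(u,\cdot)$ lie
between two consecutive multiples of $q(u)$, endpoints included. Call $(u,w)$ a
\emph{top arc} if $f(u,w)=\max f(u,\cdot)$. If each $j(u)$ is taken as small as
possible, all positive top arcs are free. A path of top arcs from a vertex with
$f(u)>0$ has only positive arcs. So it suffices to reach $o$ along top arcs.

As a first application we obtain a version of the lower bound of~\cite{Bampas}.

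\begin{thm}\label{thm:diam}
For all unweighted graphs and all $\kappa$, $\dVC(G)\geq\kappa mD/6$. This holds
with all multiplicities equal to $\kappa$.
\end{thm}

\begin{proof}
If $D\leq2$, choose $v$ such that $G-v$ is connected. Then $G-v$ has at least
$\max\{n-2,m-n+1\}\geq m/3$ edges. Apply Lemma~\ref{lem:realize} with
$f=\kappa$ on its arcs and $f=0$ elsewhere.

If $D\geq3$, take two vertices at distance $D$ and assign every vertex to the
nearer one, with ties going to the first. Both classes are connected. One of
them, $S$, has degree sum at least $m$, and some vertex $v$ has
$\dist(v,S)\geq D/2$. Put $h:=\dist(\cdot,S)$ and
\[
 f(u,w):=\kappa\,\max\bigl\{0,\ h(v)-\max\{h(u),h(w)\}\bigr\}.
\]
This function is symmetric, vanishes at $v$, and satisfies~\eqref{eq:window}
with $q\equiv\kappa$. All arcs with $h(w)\leq h(u)$ are top arcs, so
Lemma~\ref{lem:realize} applies with any $o\in S$. The size of $f$ is at least
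$\kappa m(D/2-1)\geq\kappa mD/6$.
\end{proof}

\subsection{Choosing the lengths of the rotor sequences}

Given an interval of length $k/50$, we need some $q\leq k$ that has no multiple
in it. This is impossible if the interval contains a multiple of $M_k$. We show
that it is possible for all positive intervals below $\exp(k^{1-o(1)})$.

Let $\|y\|$ be the distance from $y$ to the nearest integer, and let $\bar x$ be
the inverse of $x$ modulo a prime $p$. The first lemma is an instance of
Karatsuba's method for short Kloosterman sums~\cite{Kar,BG}.

\begin{lem}\label{lem:kloost}
Let $p$ be a sufficiently large prime, let $p\nmid a$, and let
$J\geq\exp(3(\ln p)^{2/3})$. Then there is an integer $z\in(J/8,J]$ with
$p\nmid z$ and $\|a\bar z/p\|\geq1/6$.
\end{lem}

\begin{proof}
Put $r:=\lfloor\frac12(\ln p)^{1/3}\rfloor$ and $X:=(p/r)^{1/(2r-1)}$. Then
$\ln X\sim(\ln p)^{2/3}\sim4r^2$, so $X^2\leq J$. Choose $i\geq0$ with
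$J/2<2^iX^2\leq J$. Let $A$ be the set of primes in $(X/2,X)$, so that
$|A|\geq X/(4\ln X)$. We look for $z$ among the numbers $2^ixy$ with $x,y\in A$.
Let $\chi(t):=\exp(2\pi\mathrm i\,a\,\overline{2^i}\,t/p)$, and let $x,y$ be
independent and uniform in $A$. It suffices to show that
$\sigma:=|\E\,\chi(\bar x\bar y)|<1/2$.

Let $\mu$ be the distribution of $\bar y_1+\dots+\bar y_r$ modulo $p$, for
independent uniform $y_1,\dots,y_r\in A$. By Jensen's inequality there are
numbers $\theta(x)$ of modulus $1$ with
\[
 \sigma^r\leq\E_x\bigl|\E_y\chi(\bar x\bar y)\bigr|^r
 =\sum_\eta\mu(\eta)\,\E_x\theta(x)\chi(\bar x\eta).
\]
Apply Jensen's inequality again and expand the $r$-th power. This gives a
function $\nu$ with $|\nu|\leq\mu$ such that
\[
 \sigma^{r^2}\leq\sum_\eta\mu(\eta)\Bigl|\sum_\xi\nu(\xi)\chi(\xi\eta)\Bigr|
 \leq\sqrt p\,\sum_\eta\mu(\eta)^2,
\]
where the last step uses Cauchy--Schwarz and Parseval's identity.

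Suppose that $\sum_l\bar y_l\equiv\sum_l\bar y'_l$ for two $r$-tuples from $A$.
After multiplication by the product of all $2r$ primes, both sides become
positive integers below $rX^{2r-1}=p$. Hence $\sum_l1/y_l=\sum_l1/y'_l$. As the
primes in $A$ exceed $r$, the tuples agree up to order. Thus
$\sum_\eta\mu(\eta)^2\leq r!/|A|^r$, and
$\sigma^{r^2}\leq\sqrt{r/X}\,(4r\ln X)^r=e^{-(2+o(1))r^2}$.
\end{proof}

\begin{lem}\label{lem:multiples}
Let $k$ be sufficiently large and $k^*:=k\exp(-3(\ln k)^{2/3})$. If an interval
of length at most $k/50$ contains a multiple of each $q\in[k]$, then it contains
a common multiple of all positive integers up to $k^*$.
\end{lem}

\begin{proof}
Let $N$ be a number in the interval that is divisible by the largest power of
two in $[k]$. Suppose that some positive integer $s\leq k^*$ does not divide
$N$, and take the least one. Then $s$ is a power of an odd prime $p$, and
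$N=(s/p)a$ with $p\nmid a$.

Call an integer $z$ \emph{usable} if $z\mid N$, $p\nmid z$ and $k/8<zs\leq k$.
Then $z\mid a$, and the interval contains a multiple of $zs$. Therefore
\begin{equation}\label{eq:usable}
 \Bigl\|\frac{a\bar z}p\Bigr\|=\Bigl\|\frac{a/z}p\Bigr\|
 =\Bigl\|\frac N{zs}\Bigr\|\leq\frac{k/50}{zs}<\frac16 .
\end{equation}

First assume $ps\leq k$, and choose $i\geq0$ with $k/2<2^ips\leq k$. Every
$z=2^ix$ with $p/2<x<p$ is usable, since its odd part is less than $s$ and the
largest power of two dividing it is at most $k$. The numbers $\pm z$ run through
all nonzero residues modulo $p$. So one of them has
$\|a\bar z/p\|=(p-1)/(2p)\geq1/3$, contradicting~\eqref{eq:usable}.

Now assume $ps>k$, and put $J:=k/s$. Then
$\exp(3(\ln k)^{2/3})\leq J<p\leq s\leq k$. In particular $p$ is large, and every
integer in $(J/8,J]$ is usable. Lemma~\ref{lem:kloost} again
contradicts~\eqref{eq:usable}.
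\end{proof}

For $x\geq3$ and a sufficiently large absolute constant $C_0$, define
\[
 \vartheta(x):=\bigl\lceil C_0\log x\cdot\exp\bigl(4(\ln\ln x)^{2/3}\bigr)\bigr\rceil
 =(\log x)^{1+o(1)} .
\]
If $k\geq\vartheta(x)$, then $k^*\geq\log x$, and the prime number theorem gives
$M_{\lfloor k^*\rfloor}>k2^{k^*}\geq kx$. So Lemma~\ref{lem:multiples} has the
following consequence.

\begin{lem}\label{lem:choose}
If $k\geq\vartheta(x)$, then for every interval in $(0,kx]$ of length at most
$k/50$ there is a $q\in[k]$ that has no multiple in it.
\end{lem}

\subsection{Tight bounds for all graphs}

\begin{thm}\label{thm:lp}
For all weighted graphs and all $\kappa\geq c_{\max}\,\vartheta(3c_{\max}L)$,
\[
 \frac{\kappa\Lambda_V}{200}\leq\dVC(G)\leq2\kappa\Lambda_V+1,\qquad
 \frac{\kappa\Lambda_E}{200}\leq\dEC(G)\leq2\kappa\Lambda_E+1 .
\]
\end{thm}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. Let $G'$ be a component of $G-v$
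or $G-e$ with at least one edge, and let $g$ attain $\Lambda(G')$. We construct
a walk that stays in $G'$ for at least $\kappa\Lambda(G')/200$ steps.

By the integrality theorem for network flows, we can round each value of
$\kappa g/200$ up or down so as to obtain an integer circulation. Add $1$ on
every arc of $G'$ and call the result $f$. It is positive exactly on the arcs of
$G'$, and $\kappa g/200\leq f\leq\kappa g/200+2$.

Fix a vertex $u$. Put $x:=3c_{\max}L$ and
$k:=\lfloor\kappa\deg(u)/c(u)\rfloor$. Then $k\geq\vartheta(x)\geq200$ and
$\kappa\leq2c_{\max}k$. Let $I_u$ be the smallest interval containing all
numbers $f(u,w)/c(u,w)$. As $g$ has spread at most $1$, its length is at most
\[
 \frac{\kappa\deg(u)}{200\,c(u)}+2\leq\frac k{100}+2\leq\frac k{50}.
\]
By Lemma~\ref{lem:osc}, its right end is at most $\kappa(L+1)/200+2\leq kx$.

If $0\in I_u$, take $q:=k$ and $j(u):=0$. Otherwise Lemma~\ref{lem:choose} gives
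$q\leq k$ and $j(u)\geq0$ such that $I_u$ lies strictly between $j(u)q$ and
$(j(u)+1)q$. Set $\td(u):=q\,c(u)\leq\kappa\deg(u)$. In both
cases~\eqref{eq:window} holds at $u$ and all positive arcs out of $u$ are free.
Since $G'$ is connected, Lemma~\ref{lem:realize} applies.
\end{proof}

For the edge cover time of an unweighted graph, the linear program can be
evaluated up to a constant factor.

\begin{thm}\label{thm:main}
For all unweighted graphs and all $\kappa\geq\vartheta(3L)$, in particular for
all $\kappa\geq\vartheta(3n)$,
\[
 \frac{\kappa\,m\,L}{2000}\leq\dEC(G)\leq4\,\kappa\,m\,(L+1)+1 .
\]
\end{thm}

\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:lp}, it remains to prove
$\Lambda_E\geq mL/10$. Take $f$ from the second part of Lemma~\ref{lem:osc}.
Both $f-\min f$ and $\max f-f$ are nonnegative circulations of spread at most
$1$, and their sizes sum to at least $2m(L-1)$. Let $g$ be the one of larger
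size.

It vanishes on an arc out of some vertex $u$, so $g(u,\cdot)\leq1$. By
conservation at $u$, some neighbor $w$ has $g(w,u)\leq1$, and then
$g(w,\cdot)\leq2$. Set $g$ to zero on both arcs of $e:=\{u,w\}$. The net flow
that $e$ carried has absolute value at most $1$, and is zero if $e$ is a bridge.
Reroute it along a simple path in $G-e$. Finally add $2$ on every arc of $G-e$.

We obtain a nonnegative circulation that vanishes on $e$. Its values at $u$ and
$w$ lie in $[0,5]$, and at any other vertex they differ by at most $2$. Its size
is at least $m(L-1)-2+4(m-1)\geq mL$. Restrict it to a component of $G-e$ that
carries at least half of this size, and divide by $5$.
\end{proof}

A weaker lower bound holds for slightly smaller $\kappa$. Let $G$ be unweighted
with $M_\kappa>(L+3)^4$, and repeat the proof of Theorem~\ref{thm:lp} with $g$
in place of $\kappa g/200$. Then $I_u\subseteq[0,L+3]$ contains at most four
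integers. If $0\in I_u$, take $q=\kappa$. Otherwise their product is positive
and less than $M_\kappa$, so some $q\leq\kappa$ divides none of them. Hence
\begin{equation}\label{eq:weak}
 \dEC(G)\geq\Lambda_E\geq mL/10\qquad\text{whenever }M_\kappa>(L+3)^4 .
\end{equation}

The next example separates the edge cover time from both $\kappa mD$ and the
vertex cover time.

\begin{thm}\label{thm:sep}
There are arbitrarily large unweighted graphs of diameter $2$ with
$\dVC(G)=\Oh(\kappa m)$ and $\dEC(G)=\Omega(\kappa m\,n^{1/4})$ for all
$\kappa\geq\vartheta(3n)$.
\end{thm}

\begin{proof}
Let $k\geq3$, $d:=2k^3$ and $V:=[k]\times[d]$. Join distinct vertices $(i,x)$
and $(j,y)$ if $|i-j|\leq1$ or $x=y$. The diameter is $2$ and all degrees lie in
$[d,4d]$. We call $\{i\}\times[d]$ the $i$-th layer.

Consider a time at which some vertex $v$ is still unvisited. Let $\tau(u)$ be
the smallest traversal count of an arc out of $u$. Every layer contains a
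neighbor $z$ of $v$. Its rotor has not completed a turn, so $\tau(z)=0$ and $z$
has been entered at most $4\kappa d$ times. As the layer is a clique, $\tau$
sums to at most $4\kappa d$ over it. So the elapsed time is at most
$\sum_u\deg(u)(\tau(u)+\kappa)\leq16\kappa kd^2+2\kappa m=\Oh(\kappa m)$.

Let $I$ be the average over $x$ of the unit electrical flows from $(1,x)$ to
$(k,x)$. Then $\|I\|_1\leq L$. By Thomson's principle, $\|I\|_2^2\leq k/d^2$, as
we may compare $I$ with the flow that is uniform between consecutive layers. At
most $dk^2/2$ edges skip a layer. By Cauchy--Schwarz they carry a total of at
most $\sqrt{k^3/(2d)}=1/2$. Since $I$ moves one unit across $k-1$ layers,
$k-1\leq\|I\|_1+(k-1)/2$. Thus $L\geq(k-1)/2=\Omega(n^{1/4})$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Short Rotor Sequences}\label{sec:hard}

In this section all graphs are unweighted. Theorems~\ref{thm:lcm}
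and~\ref{thm:diam} place both cover times between $\kappa mD/6$ and
$4M_\kappa mD$. We show that the upper end is attained, and that it is hard to
locate a given graph within this range.

\begin{thm}\label{thm:lcmtight}
For every $\kappa$ there are arbitrarily large graphs with
$\dVC(G)=\Omega(M_\kappa mD)$.
\end{thm}

To approximate a quantity $X$ within a factor $r$ means to output a number in
$[X,rX]$. The bounds above approximate both cover times within
$24M_\kappa/\kappa$.

\begin{thm}\label{thm:hard}
The following holds for both $\dVC(G)$ and $\dEC(G)$.
\begin{enumerate}
\item[(i)] For every fixed $\kappa$ and every $r$ with
$1\leq r<M_\kappa/(1072\,\kappa)$, approximation within $r$ is NP-hard.
\item[(ii)] Let $\kappa=\kappa(n)\leq\frac1{10}\log n$ be computable in time
polynomial in $n$ and tend to infinity. Then approximation on $n$-vertex graphs
within any constant factor is NP-hard.
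\end{enumerate}
Both statements remain true if the lengths $\td(u)\leq\kappa\deg(u)$ are
prescribed in the input.
\end{thm}

Both proofs use one construction. It builds on the standard example of a long
electrical flow, namely a short path in parallel with many long ones
(cf.~\cite{FKPS}). Let $\kappa\geq7$, so that $M:=M_\kappa$ is even and at least
$20\kappa$. Let $H$ be a graph on $[N]$ with independence number $\alpha$. Put
$K:=2MN^2$ and $\ell:=2MN$, and fix an integer $B\geq N\ell$.

A \emph{bundle} is a set of internally disjoint paths between two vertices, its
\emph{hubs}. A \emph{resistor} is a bundle of $K$ paths of length $2$. A
\emph{pump} is a bundle of $KM/2$ paths of length $\ell$. A \emph{block} is
built in three steps.
\begin{itemize}
\item Take hubs $s_0,\dots,s_{2N+1}$ and join consecutive ones by resistors.
This is the \emph{spine}. For $i\in[N]$, the resistor between $s_{2i-1}$ and
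$s_{2i}$ is \emph{gate} $i$.
\item Using new vertices, complete gate $i$ to a cycle of bundles, called
\emph{ring} $i$, in which resistors and pumps alternate. Apart from the gate, it
has one resistor $R_{ij}$ for each neighbor $j$ of $i$ in $H$. Orient the ring
so that the gate leads from $s_{2i-1}$ to $s_{2i}$.
\item For each edge $\{i,j\}$ of $H$, identify one middle vertex of $R_{ij}$
with one middle vertex of $R_{ji}$. The resulting vertex of degree $4$ is a
\emph{contact}.
\end{itemize}
The graph $G$ consists of $B$ blocks in series, where $s_{2N+1}$ of each block
is $s_0$ of the next. Its spine has at most $3NB$ resistors. Every vertex is
within distance $N(\ell+2)\leq2B$ of a spine hub.

The idea is that a ring can hold the walk at its gate for a whole phase, but
doing so disables the rings in contact with it.

\begin{lem}\label{lem:yes}
We have $\dVC(G)\geq mBM\alpha/2$. This holds for multiplicities that can be
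computed from $H$ and $\kappa$ in time polynomial in the size of $G$.
\end{lem}

\begin{proof}
On every pump path $v_0,\dots,v_\ell$, taken in the orientation of its ring, and
for $0<r<M$, give $v_r$ a multiplicity $q\leq\kappa$ that does not divide $r$.
All other multiplicities are $1$.

Fix a maximum independent set of $H$, and call the corresponding rings in all
blocks \emph{chosen}. We define a circulation $f$. For a chosen ring, let its
\emph{base} $b$ be $M$ times the number of chosen rings further along the spine
of $G$. On its oriented resistor paths $x,y,z$ and pump paths
$v_0,\dots,v_\ell$, set
\begin{gather*}
 f(x,y)=b+M,\qquad f(y,x)=f(y,z)=b+M/2,\qquad f(z,y)=b,\\
 f(v_{r-1},v_r)=b+\min\{r,M\},\qquad f(v_r,v_{r-1})=b+\min\{r,M\}-1 .
\end{gather*}
Every bundle of the ring then carries net flow $KM/2$. All other edges get the
same value in both directions, as follows.
\begin{itemize}
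\item A spine resistor that is not in a chosen ring gets the constant value $M$
times the number of chosen rings further along the spine.
\item In an unchosen ring $j$, the resistor $R_{ji}$ gets the constant value
$b+M/2$ if ring $i$ is chosen and has base $b$. Otherwise it gets the value of
the last spine resistor of its block, which is the smallest value in the block.
\item Along a pump path of an unchosen ring, the values pass monotonically, in
steps of at most $1$, from the value of one adjacent resistor on the first edge
to that of the other on the last edge. This is possible because these two values
differ by at most $MN<\ell$.
\end{itemize}
Thus $f$ is a nonnegative integer circulation. At a vertex $v_r$ with $0<r<M$ in
a chosen ring, the outgoing values are $b+r\pm1$, and $q(v_r)\nmid b+r$. At
every other vertex they differ by at most $1$. So~\eqref{eq:window} holds.

We claim that the first spine hub $o$ can be reached along top arcs from every
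vertex. In a chosen ring all forward arcs are top arcs. They lead to $s_{2i-1}$,
where the arcs into the preceding spine resistor are also top arcs. On the spine
we can therefore move towards $o$, passing each chosen gate by going around its
ring. In an unchosen ring, all arcs out of resistor vertices are top arcs, and a
pump can be followed in any direction in which its values do not decrease. So we
can reach the gate or a resistor in contact with a chosen ring, and from there
the spine. This proves the claim, and Lemma~\ref{lem:realize} applies.

The resulting walk avoids the last spine hub, where $f$ vanishes. Each block has
$2m/B$ arcs, and the values in block number $\beta$ are at least
$M\alpha(B-\beta)$. So $f$ has size at least $mM\alpha(B-1)$.
\end{proof}

\begin{lem}\label{lem:no}
We have $\dEC(G)\leq mB(14M\alpha+120\kappa N)$.
\end{lem}

\begin{proof}
Take any walk with $\tkappa\leq\kappa$ and cut it into phases as in
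Lemma~\ref{lem:phase}. The traversal counts $f$ of one phase form a circulation
with $0\leq f\leq M$ and spread at most $\kappa$. Put
$\tau(u):=\min_wf(u,w)$. The \emph{drop} of a resistor with hubs $x,z$ is
$\partial:=|\tau(x)-\tau(z)|$. The net flow is constant along any bundle path
without a contact. The \emph{current} $J$ of a bundle is the absolute value of
the total net flow on these paths.

On a resistor path $x,y,z$ without a contact, twice the net flow equals
$f(x,y)-f(z,y)+f(y,z)-f(y,x)$. This differs from $\tau(x)-\tau(z)$ by at most
$2\kappa$. Hence
\begin{equation}\label{eq:ohm}
 J\leq K(\partial/2+\kappa)\ \text{ for all resistors},\qquad
 J\geq K(\partial/2-\kappa)\ \text{ for spine resistors}.
\end{equation}
A block has at most $2N^2$ edges at contacts, so their absolute net flows sum to
at most $K$. Delete the contacts of one block. Then each spine resistor of this
block that is not a gate separates the graph, and so does each gate together
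with any other bundle of its ring. The net flow across every cut of $G$ is zero.
Therefore a spine resistor that is not a gate has $J\leq K$, and the current of
a gate differs by at most $K$ from that of any other bundle in its ring.

Call a spine resistor \emph{active} in the phase if its drop exceeds $10\kappa$.
By~\eqref{eq:ohm} it then has $J>4\kappa K$. So it is a gate, say gate $i$, and
every bundle of ring $i$ has $J>3\kappa K$. This has two consequences.
\begin{enumerate}
\item[(a)] No hub of ring $i$ is saturated, since the edges at a saturated
vertex have no net flow. By Lemma~\ref{lem:phase}, no hub of ring $i$ was
visited in an earlier phase.
\item[(b)] In this phase the walk visits a hub of ring $i$, and a hub of ring
$j$ for every neighbor $j$ of $i$ in $H$. Indeed, $R_{ij}$ has drop above
$4\kappa$ by~\eqref{eq:ohm}. So its contact is entered more than $4\kappa$ times
and serves all four of its neighbors.
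\end{enumerate}
By (a) and (b), gates of one block that are active in different phases
correspond to distinct nonadjacent vertices of $H$. So at most $B\alpha$ phases
have an active gate.

Some spine hub is visited within the first $2B$ phases. Consider a later phase
with no active gate. Every spine hub visited earlier has $\tau=M$. So every
spine hub fewer than $M/(10\kappa)$ resistors away from it has $\tau>0$ and is
visited. As $M\geq20\kappa$, the visited part of the spine grows by at least
$M/(20\kappa)$ hubs in each direction, until it reaches the ends. After
$\lceil60\kappa NB/M\rceil$ such phases all spine hubs have been visited. After
$2B+1$ further phases all edges have been traversed. In total there are at most
\[
 B\alpha+60\kappa NB/M+4B+2\leq B(7\alpha+60\kappa N/M)
\]
phases, each of at most $2mM$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcmtight}]
For $\kappa<7$ use Theorem~\ref{thm:diam}. Otherwise let $H$ be a single vertex.
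Then $D\leq10B$, and Lemma~\ref{lem:yes} gives $\dVC(G)\geq M_\kappa mD/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the following theorem of Khot, Minzer and Safra~\cite{KMS1,KMS2}, from
the proof of the 2-to-2 Games Theorem. For every fixed $0<\varepsilon<1/4$ it is
NP-hard to distinguish $N$-vertex graphs with $\alpha\geq N/4$ from those with
$\alpha\leq\varepsilon N$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, both cover
times of $G$ are at least $mBMN/8$ in the first case, and at most
$mBMN(14\varepsilon+120\kappa/M)$ in the second. The same holds if the
multiplicities are prescribed as in Lemma~\ref{lem:yes}.

For (i), the hypothesis implies $\kappa\geq7$. Take $\varepsilon:=\kappa/M$ and
$B:=N\ell$. Then $G$ has polynomial size, and the two bounds have ratio
$M/(1072\,\kappa)$.

For (ii), we may assume that $N$ is large. Take $n:=N^{20}$ and
$\kappa:=\kappa(n)$, so that $M\leq3^\kappa\leq n^{0.16}$. A block has
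$\Oh(M^3N^5)$ vertices, so $N\ell$ blocks have $\Oh(M^4N^7)=o(n)$ vertices. Use
as many blocks as fit into $n$ vertices, and attach the remaining vertices as
leaves to the first spine hub. This at most doubles $m$. The proof of
Lemma~\ref{lem:no} is unchanged. In Lemma~\ref{lem:yes} we give the new edges
the value of the first spine resistor and lose at most a factor $2$. So the two
cases differ by a factor $\Omega(1/(\varepsilon+\kappa/M))$. This exceeds any
given constant if $\varepsilon$ is small and $N$ is large.
\end{proof}

\section{Discussion}

The worst case of a deterministic walk is governed by shortest paths when the
rotor sequences are short, and by electrical flows once they may be slightly
more than logarithmically long. In particular, any upper bound on the edge cover
time of the form $\kappa F(G)+F'(G)$, as in~\cite{FS}, must have
$F(G)=\Omega(mL)$, and Theorem~\ref{thm:upper} attains this on every graph.

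The range $\frac1{10}\log n<\kappa<\vartheta(3n)$ remains open. For large $n$
and $\kappa\geq5\ln n$, inequality~\eqref{eq:weak} shows that $\kappa mL$ is
still correct there up to a factor $(\log n)^{1+o(1)}$. A sharper form of
Lemma~\ref{lem:choose} would directly lower the threshold in
Theorem~\ref{thm:main}. Our lower bounds also use adversarial initial rotor
positions, so they leave open the question of~\cite{FS} about random ones.

\end{document}
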